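\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\tS}{\tilde{\mathcal{S}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\spin}[1]{\langle #1\rangle}
\newcommand{\up}[1]{{\uparrow}^{#1}}
\newcommand{\down}[1]{{\downarrow}_{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}

\title[Imprimitive Spin Characters]{A Short Proof of the Classification of the
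Imprimitive Spin Characters of the Symmetric and Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nett and Noeske which lists the
imprimitive faithful complex characters of the double covers of the symmetric
and alternating groups, together with their minimal block stabilizers. It rests
on the class sum of the $3$-cycles and on one application of Mackey's Theorem.
It needs no Littlewood--Richardson rule, no classification of large primitive
groups, and no computer. We also supply a case, for $n=5$, which is missing from
the original lists.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Aschbacher's theorem \cite{Aschbacher} reduces the search for the maximal
subgroups of the finite classical groups to questions about irreducible
representations of almost quasisimple groups. One of these questions asks when
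such a representation preserves a direct sum decomposition; see \cite{HHM} for
an account. In the language of characters, one wants to know which irreducible
characters $\chi$ of a finite group are \emph{imprimitive}, that is, induced from
a proper subgroup. Such a subgroup is called a \emph{block stabilizer} of $\chi$.

For the symmetric and alternating groups the answer is due to Djokovi\'c and
Malzan \cite{DMS,DMA}, and for their double covers it is due to Nett and Noeske
\cite{NN}. The proof in \cite{NN} is the only one known to us. It uses the list
of primitive groups of order at least $2^{n-4}$ given by Kleidman and Wales
\cite{KW}, Stembridge's shifted Littlewood--Richardson rule \cite{Stembridge},
an extension of Bessenrodt's classification of multiplicity-free products
\cite{Bessenrodt}, a study of the spin characters of $\Scal_m\wr\Scal_2$, and
calculations in \textsf{GAP}. The purpose of this note is to do without all of
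these.

Let $n\ge4$, and let $\theta\colon\tS_n\to\Scal_n$ be the double cover in which
transpositions lift to elements of order four. Its kernel is $Z=\{1,z\}$, and we
put $\tA_n=\theta^{-1}(\Acal_n)$. Elements of $\tS_n$ act on $\{1,\dots,n\}$ from
the left via $\theta$, and inherit their sign and support from $\Scal_n$. For
$Z\le H\le\tS_n$ let $\Irr_-(H)$ be the set of \emph{spin characters} of $H$,
i.e., of irreducible characters for which $z$ acts as $-1$.

Spin characters are labelled by strict partitions \cite{Schur,HH}. A strict
partition $\lambda$ of $n$ with $\ell$ parts is \emph{even} or \emph{odd} as
$n-\ell$ is. An even $\lambda$ labels one spin character $\spin\lambda$ of
$\tS_n$, and the two constituents of $\spin\lambda\down{\tA_n}$. An odd $\lambda$
labels two spin characters $\spin\lambda$ and
$\spin\lambda^a=\sgn\cdot\spin\lambda$ of $\tS_n$, and their common irreducible
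restriction to $\tA_n$. A \emph{staircase} is a partition $(m,m-1,\dots,1)$. It is
odd precisely when $m\equiv2,3\pmod4$.

Throughout, $G$ is $\tS_n$ or $\tA_n$. A \emph{triple} $(H,\varphi,\chi)$ for $G$
consists of a proper subgroup $H$, a character $\varphi$ of $H$, and
$\chi=\varphi\up G\in\Irr_-(G)$. Since $\chi(z)\ne0$, we then have $Z\le H$ and
$\varphi\in\Irr_-(H)$. The triple is \emph{minimal} if no proper subgroup of $H$
is a block stabilizer of $\chi$. Triples are listed up to conjugacy in $\tS_n$.

\begin{theorem}\label{thm:Sn}
The minimal triples $(H,\varphi,\chi)$ for $\tS_n$ are exactly these.
\begin{itemize}
\item[(i)] $H=\tA_n$ and $\chi=\spin\lambda$, where $\lambda$ is even and
different from $(4,2)$ and $(6,2,1)$, and $\varphi$ is either constituent of
$\chi\down H$.
\item[(ii)] $H=\tS_{n-1}$, $\varphi$ is $\spin\mu$ or $\spin\mu^a$ for an odd
staircase $\mu=(m,\dots,1)$ of size $n-1$, and $\chi=\spin{m+1,m-1,\dots,1}$.
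\item[(iii)] $n=6$, $H=3^2{:}8$, $\varphi$ is any of the four extensions of the
two linear characters of order four of $3^2{:}4$, and $\chi=\spin{4,2}$, of
degree $20$.
\item[(iv)] $n=9$, $H=2\times L_2(8){:}3$, $\varphi$ is either linear character of
order six, and $\chi=\spin{6,2,1}$, of degree $240$.
\item[(v)] $n=5$, $H=5{:}8$, and $\varphi$ is any linear character of order eight.
Here $\chi$ is $\spin{4,1}$ or $\spin{4,1}^a$, of degree $6$, and both occur.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:An}
The minimal triples $(H,\varphi,\chi)$ for $\tA_n$ are exactly these.
\begin{itemize}
\item[(i)] $H=\tA_{n-1}$, $\varphi$ is either constituent of $\spin\mu\down H$ for
an even staircase $\mu=(m,\dots,1)$ of size $n-1$, and
$\chi=\spin{m+1,m-1,\dots,1}\down{\tA_n}$.
\item[(ii)] $n=6$, $H=3^2{:}8$, and $\varphi$ extends a linear character of order
four of $3^2{:}4$. For each of the two such characters, its two extensions induce
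to the two constituents of $\spin{4,2}\down{\tA_6}$, of degree $10$.
\item[(iii)] $n=9$, $H=2\times L_2(8){:}3$, and $\varphi$ is linear of order six.
The two choices of $\varphi$ induce to the two constituents of
$\spin{6,2,1}\down{\tA_9}$, of degree $120$.
\item[(iv)] $n=5$, $H=5{:}4$, $\varphi$ is either linear character of order four,
and $\chi=\spin{4,1}\down{\tA_5}$, of degree $6$.
\end{itemize}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{NN}, with the entries for $n=5$ added.
(We refer to the arXiv version of \cite{NN} and have not compared the journal
version.) The addition is necessary: it comes from the familiar principal series
character of degree six of $\tA_5\cong\SL_2(5)$. The triple and sixfold covers of
$\Acal_6$ and $\Acal_7$ are the subject of a separate finite check in \cite{NN},
which we do not revisit.

The plan is as follows. Section~\ref{sec:red} contains the new arguments. They
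show, for both groups at once and without reference to partitions, that for
$n\ge10$ a block stabilizer either is $\tA_n$ or fixes a point. The only outside
input there, besides Schur's Lemma and Mackey's Theorem, is a pair of elementary
theorems of Jordan. In Section~\ref{sec:comb} the Branching Rule settles point
stabilizers, and the degree formula leaves three candidates with $n\le9$. We
examine these in Sections~\ref{sec:alt} and~\ref{sec:symm}.

Some ingredients have precedents. Lemma~\ref{lem:mackey} is a twisted form of the
Mackey criterion \cite[Lemma~2.2]{NN}, which is implicit in \cite{DMS,DMA}. The
$3$-cycle in Lemma~\ref{lem:blocks} is the one chosen in \cite[Lemma~2.4]{NN}, and
the treatment of point stabilizers follows \cite{NN}. The class sum of the
$3$-cycles is a standard tool for spin modules (see \cite{Kleshchev}), and
arguing with permutations of small support, as in Lemma~\ref{lem:primitive}, goes
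back to Jordan and Bochert.

\section{Reductions}\label{sec:red}

We use two standard consequences of the defining relations of $\tS_n$.
\begin{itemize}
\item[(L1)] If $x,y\in\tS_n$ have disjoint supports, then $xy=zyx$ if both are odd,
and $xy=yx$ otherwise.
\item[(L2)] Every lift of a transposition or a double transposition has square $z$.
\end{itemize}
For a $3$-cycle $c$ let $\tilde c$ be its unique lift of order three. The sum
$X=\sum_c\tilde c$ over all $3$-cycles is central in $\CC G$.

In the next two lemmas $(H,\varphi,\chi)$ is a triple for $G$, and $K=\theta(H)$.
Call two distinct $3$-cycles \emph{partners} if they lie in the same left coset
of $K$.

\begin{lemma}\label{lem:partners}
Let $W$ afford $\varphi$, and let $c\notin K$ be a $3$-cycle. Then
\begin{equation}\label{eq:sum}
 \sum_{d\in cK}\tilde c^{-1}\tilde d\quad\text{annihilates }W,
\end{equation}
where $d$ runs over the $3$-cycles in $cK$. In particular, if every partner of
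$c$ is disjoint from $c$, then $c$ has at least two partners.
\end{lemma}

\begin{proof}
By Schur's Lemma $X$ is a scalar on $W\up G=\bigoplus_{gH}gW$. So for $w\in W$ the
component of $Xw$ in $\tilde cW$ vanishes, and this is \eqref{eq:sum}. If $c$ had
no partner, \eqref{eq:sum} would give $W=0$. If $c$ had a single partner $d$,
disjoint from $c$, then $\tilde c^{-1}\tilde d$ would act on $W$ as $-1$. But this
element has order three by (L1).
\end{proof}

\begin{lemma}\label{lem:mackey}
Let $\eta$ be a linear character of $H$. At most one double coset $HsH$ contains
an odd element $s\in\tS_n$ such that
\begin{equation}\label{eq:twist}
 \varphi(s^{-1}xs)=\eta(x)\varphi(x)\quad\text{for all }x\in H\cap sHs^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an odd element $t$, so that $Gt$ contains all odd elements. The conjugate
${}^t\chi=({}^t\varphi)\up G$ is irreducible and has the same degree as
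$(\eta\varphi)\up G$. Hence Mackey's Theorem gives
\[
 1\ \ge\ \bigl((\eta\varphi)\up G,\,{}^t\chi\bigr)
 =\sum_{s\in H\backslash Gt/H}\bigl(\eta\varphi,\,{}^s\varphi\bigr)_{H\cap sHs^{-1}} .
\]
Each double coset as in the statement contributes a positive integer to the sum.
\end{proof}

For $M\le\Scal_n$ put $G_M=G\cap\theta^{-1}(M)$. We first treat the stabilizers
of partitions into two sets. Here a transposition and a $4$-cycle both satisfy
\eqref{eq:twist}.

\begin{lemma}\label{lem:two}
Let $\{1,\dots,n\}=\Delta\sqcup\Delta'$. Suppose that either
\begin{itemize}
\item[(I)] $|\Delta|,|\Delta'|\ge2$ and $M$ is the stabilizer of $\Delta$, or
\item[(II)] $|\Delta|=|\Delta'|\ge5$ and $M$ is the stabilizer of
$\{\Delta,\Delta'\}$.
\end{itemize}
Then $G_M$ is not a block stabilizer of a spin character of $G$.
\end{lemma}

\begin{proof}
Suppose that $(H,\varphi,\chi)$ is a triple with $H=G_M$. For $x\in H$ let
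$\epsilon(x)=-1$ if $x$ interchanges $\Delta$ and $\Delta'$, and $\epsilon(x)=1$
otherwise. Put $\eta=\sgn\cdot\epsilon$.

Choose distinct points $a_1,a_2\in\Delta$ and $b_1,b_2\in\Delta'$. Let $s_1$ be a
lift of $(a_1\,b_1)$, and $s_2$ a lift of $(a_1\,b_1\,a_2\,b_2)$. Both are odd. The
number $|\Delta\cap s\Delta'|$ in Case (I), and the smaller of
$|\Delta\cap s\Delta'|$ and $|\Delta\cap s\Delta|$ in Case (II), depend only on
$HsH$, and they equal $j$ for $s=s_j$. So $Hs_1H\ne Hs_2H$. We contradict
Lemma~\ref{lem:mackey} by proving \eqref{eq:twist} for $s=s_j$, where $j=1,2$.

Put $A=\Delta\cap s\Delta'$ and $B=\Delta'\cap s\Delta$. These sets have size $j$,
and their union is the support of $s$. Let $x\in H\cap sHs^{-1}$. In Case (I), $x$
stabilizes $A$ and $B$. In Case (II), it permutes the four sets $A$, $B$,
$\Delta\setminus A$, $\Delta'\setminus B$, of which the last two have size at least
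three. In both cases, therefore, $x$ stabilizes $\{A,B\}$, and it interchanges $A$
and $B$ exactly when $\epsilon(x)=-1$. Write $x=x_1x_2$, with $x_1$ supported on
$A\cup B$ and $x_2$ supported on its complement.

We now compute in $\CC\tS_n/(z+1)$, and claim that $u=s-s^{-1}$ satisfies
\begin{equation}\label{eq:u}
 xux^{-1}=\eta(x)\,u .
\end{equation}
By (L1) we have $x_2ux_2^{-1}=\sgn(x_2)u$. If $\theta(x_1)$ is a power of
$\theta(s)$, then $x_1$ commutes with $u$, and $\sgn(x_1)\epsilon(x)=1$. Otherwise
$j=2$, and $\theta(x_1)$ is a reflection of the square $a_1b_1a_2b_2$, so that
$\sgn(x_1)\epsilon(x)=-1$. Then $\theta(x_1s)$ is a reflection as well, and (L2)
gives $x_1^2=(x_1s)^2=z$. Thus $x_1$ inverts $s$, and $x_1ux_1^{-1}=-u$. This proves
\eqref{eq:u}.

Finally, $s^2$ is even and stabilizes $\Delta$, so $s^2\in H$. We have $u=sw$ with
$w=1-s^{-2}\in\CC H/(z+1)$. The element $w$ is a unit of this algebra, because by
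(L2) we have $s^2=-1$ for $j=1$ and $s^4=-1$ for $j=2$. Now \eqref{eq:u} reads
$s^{-1}xs=\eta(x)\,wxw^{-1}$, and applying $\varphi$ gives \eqref{eq:twist}.
\end{proof}

The remaining subgroups are handled by counting partners.

\begin{lemma}\label{lem:blocks}
Let $M$ be the stabilizer of a partition $\Bcal$ of $\{1,\dots,n\}$ into at least
three blocks of the same size $a\ge2$. Then $G_M$ is not a block stabilizer of a
spin character of $G$.
\end{lemma}

\begin{proof}
Suppose that it is. Take $c=(p_1\,p_2\,p_3)$ with the $p_i$ in distinct blocks
$B_i$, and read indices modulo three. Then $c\notin M$. Let $d$ be a $3$-cycle with
$d\Bcal=c\Bcal$. No $B_i$ is a block of $c\Bcal$, so $d$ moves exactly one point of
each $B_i$. Hence $dB_i$ meets $B_i$, and $d$ is determined by the three sets
$dB_i$. The only blocks of $c\Bcal$ which meet $B_i$ are $cB_i$ and $cB_{i-1}$.
Since the $dB_i$ are distinct, either $dB_i=cB_i$ for all $i$, or $dB_i=cB_{i-1}$
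for all $i$. In the first case $d=c$. In the second $dB_i\cap B_i=\{p_i\}$, so $d$
fixes each $p_i$. Thus $c$ has at most one partner, and any partner is disjoint
from $c$. This contradicts Lemma~\ref{lem:partners}.
\end{proof}

By theorems of Jordan, a primitive group of degree $n$ contains $\Acal_n$ if it
contains a cycle of prime length at most $n-3$, or if $n\ge9$ and it contains a
double transposition (see \cite[Theorem~3.3E and Example~3.3.1]{DixonMortimer}).

\begin{lemma}\label{lem:primitive}
Let $n\ge10$, and let $(H,\varphi,\chi)$ be a triple for which $K=\theta(H)$ is
primitive. Then $K\ge\Acal_n$.
\end{lemma}

\begin{proof}
Suppose not. By Jordan's theorems $K$ contains no non-trivial even permutation
moving at most five points. Hence partners are always disjoint, and by
Lemma~\ref{lem:partners} every $3$-cycle has at least two of them. We observe:
\begin{itemize}
\item[($*$)] If $g\in K$ has order three, moves six points, and commutes with a
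$3$-cycle $e$, then $g$ commutes with every partner $f$ of $e$.
\end{itemize}
Indeed, $f$, $gfg^{-1}$ and $g^2fg^{-2}$ all lie in $eK$. If they were distinct,
they would be pairwise disjoint, and $g$ would move nine points.

Let $c_1,c_2,c_3$ be mutual partners. As $n\ge10$, there is a $3$-cycle $e$ moving
two points of $c_3$ and a point fixed by all the $c_i$. The partners of $e$ are
disjoint from $e$ and from each other, so one of them, say $f$, is disjoint from
$c_3$. Since $e$ commutes with $c_1^{-1}c_2\in K$, so does $f$, by ($*$). Thus $f$
permutes the two cycles of $c_1^{-1}c_2$ by conjugation. Having odd order, it
commutes with $c_1$. Therefore $f$ commutes with $c_1^{-1}c_3\in K$, and by ($*$) so
does $e$. This is absurd, as $e$ commutes with $c_1$ but not with $c_3$.
\end{proof}

\section{Combinatorics}\label{sec:comb}

Put $\spin\lambda^*=\spin\lambda$ for even $\lambda$, and
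$\spin\lambda^*=\spin\lambda+\spin\lambda^a$ for odd $\lambda$. Every spin character
of $\tA_n$ with label $\lambda$ induces to $\spin\lambda^*$. We need three classical
facts about a strict partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$.
\begin{itemize}
\item[(S1)] \emph{Branching Rule} \cite[Theorem~10.2]{HH}. A spin character of
$\tS_n$ with label $\lambda$ induces to $\tS_{n+1}$ as the sum of the $\spin\nu^*$
over the strict partitions $\nu$ obtained by increasing one part of $\lambda$ by
$1$, plus, if $\lambda_\ell>1$, one spin character with label
$(\lambda_1,\dots,\lambda_\ell,1)$.
\item[(S2)] \emph{Degree formula} \cite[Chapter~10]{HH}. We have
\[
 \spin\lambda(1)=2^{\lfloor(n-\ell)/2\rfloor}\,
 \frac{n!}{\lambda_1!\cdots\lambda_\ell!}\,
 \prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\]
\item[(S3)] \emph{Difference formula} \cite[Theorem~7.4]{Stembridge}. For even
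$\lambda$, the two constituents of $\spin\lambda\down{\tA_n}$ differ by
$\pm i^{(n-\ell)/2}\sqrt{\lambda_1\cdots\lambda_\ell}$ on elements of cycle type
$\lambda$.
\end{itemize}
Let $G_1$ be the stabilizer of the point $n$ in $G$, so $G_1$ is $\tS_{n-1}$ or
$\tA_{n-1}$.

\begin{lemma}\label{lem:point}
Let $\psi\in\Irr_-(G_1)$ have label $\mu$. Then $\psi\up G$ is irreducible if and
only if $\mu=(m,\dots,1)$ is a staircase, which is odd if $G=\tS_n$ and even if
$G=\tA_n$. In that case $\psi\up G$ has label $\lambda=(m+1,m-1,\dots,1)$.
\end{lemma}

\begin{proof}
If $\mu$ is not a staircase, then by (S1) the constituents of $\psi\up{\tS_n}$ have
at least two different labels, so $\psi\up G$ is reducible. If $\mu$ is a staircase,
then the spin characters of $\tS_{n-1}$ with label $\mu$ induce to
$\spin\lambda^*$, and $\lambda$ and $\mu$ have opposite parities. This settles
$G=\tS_n$. For $G=\tA_n$ we find that $\psi\up{\tS_n}=\spin\mu^*\up{\tS_n}$ is
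$\spin\lambda^*$ for even $\mu$ and $2\spin\lambda^*$ for odd $\mu$. Accordingly,
$\psi\up G$ is the sum of one or of two irreducible characters.
\end{proof}

\begin{lemma}\label{lem:list}
Every triple $(H,\varphi,\chi)$ for $G$ satisfies, up to conjugacy, one of the
following.
\begin{itemize}
\item[(a)] $G=\tS_n$, $H=\tA_n$, and $\chi$ has an even label.
\item[(b)] $H\le G_1$.
\item[(c)] $H\le G_M$ and $\chi$ has label $\lambda$, where $(n,M,\lambda)$ is one of
\[
 \bigl(5,\AGL_1(5),(4,1)\bigr),\quad
 \bigl(6,\Scal_3\wr\Scal_2,(4,2)\bigr),\quad
 \bigl(9,\PGaL_2(8),(6,2,1)\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=\theta(H)$. If $K\ge\Acal_n$, then (a) holds, and if $K$ fixes a point, then
(b) holds. Assume neither. By transitivity of induction, every proper subgroup of
$G$ containing $H$ is a block stabilizer of $\chi$. So
Lemmas~\ref{lem:two}--\ref{lem:primitive} show that either
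$K\le\Scal_m\wr\Scal_2$ with $n=2m\le8$, or $K$ is primitive with $n\le9$. By the
classical list of primitive groups of degree at most nine
\cite[Appendix~B]{DixonMortimer}, $K$ is conjugate to a subgroup of one of the
groups $M$ below. Each is followed by its index $d=|\Acal_n:\Acal_n\cap M|$. The
last column is obtained from (S2).
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
$n$ & $M\ \ [d]$ & degrees of the $\spin\lambda$\\ \hline
4 & $\Scal_2\wr\Scal_2\ [3]$ & $2,4$\\
5 & $\AGL_1(5)\ [6]$ & $4,4,\mathbf{6}$\\
6 & $\Scal_3\wr\Scal_2\ [10]$,\ \ $\PGL_2(5)\ [6]$ & $4,4,16,\mathbf{20}$\\
7 & $\AGL_1(7)\ [120]$,\ \ $L_3(2)\ [15]$ & $8,20,20,28,36$\\
8 & $\Scal_4\wr\Scal_2\ [35]$,\ \ $\PGL_2(7)\ [120]$,\ \ $\AGL_3(2)\ [15]$
  & $8,48,48,64,112,112$\\
9 & $\AGL_2(3)\ [840]$,\ \ $\PGaL_2(8)\ [120]$
  & $16,56,96,112,160,224,\mathbf{240},336$
\end{tabular}
\end{center}
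Now $d$ divides $|G:H|$, hence $\chi(1)$, hence a degree in the same row. This
leaves only the three groups in (c) and the degrees in bold, which belong to
$(4,1)$, $(4,2)$ and $(6,2,1)$.
\end{proof}

\begin{corollary}\label{cor:point}
The triples with $H\le G_1$ are those of Theorem~\ref{thm:Sn}(ii) and
Theorem~\ref{thm:An}(i), and they are all minimal.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:point} it suffices to show that $H\le G_1$ forces $H=G_1$. That
lemma applies to $\psi=\varphi\up{G_1}$, whose label is therefore a staircase $\mu$.
If $n=4$, then $\mu=(2,1)$ and $\psi$ is linear, so $H=G_1$. Otherwise $n-1\ge6$. If
$H<G_1$, then $(H,\varphi,\psi)$ is a triple for $G_1$, and we apply
Lemma~\ref{lem:list} to it. Case (a) fails because $\mu$ is odd when
$G_1=\tS_{n-1}$. Case (b) fails by Lemma~\ref{lem:point}, because $n-1$ and $n-2$
are not both triangular numbers. Case (c) fails because its labels are not
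staircases.
\end{proof}

\section{The Alternating Groups}\label{sec:alt}

Let $G=\tA_n$. In Case (c) of Lemma~\ref{lem:list} the degree of $\chi$ is $6$, $10$
or $120$, which is the index of $G_M$. So $H=G_M$, the character $\varphi$ is
linear, and the triple is minimal. We have to decide which linear spin characters
of $G_M$ induce irreducibly.

\begin{lemma}\label{lem:borel}
For $n=5$ and $n=6$ the triples in Case (c) are those of
Theorem~\ref{thm:An}(iv) and (ii), respectively.
\end{lemma}

\begin{proof}
We have $G\cong\SL_2(q)$ with $q=5$ or $q=9$, respectively \cite{ATLAS}. The group
$H=G_M$ has order $q(q-1)$ and a normal subgroup of order $q$, so it is a Borel
subgroup, $5{:}4$ or $3^2{:}8$. Its linear characters are those of its cyclic
quotient of order $q-1$. As $q-1$ is a power of two, the spin characters among them
are those of order $q-1$. By the theory of the principal series
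\cite[\S5.2]{FultonHarris}, $\varphi\up G$ is irreducible whenever $\varphi^2\ne1$,
and $\varphi\up G=\varphi'\up G$ exactly when $\varphi'=\varphi^{\pm1}$. For $q=9$ the
characters of order eight are the extensions of the linear characters of order
four of $3^2{:}4$. The two extensions of one such character are $\varphi$ and
$\varphi^5\ne\varphi^{\pm1}$, so they induce to different characters.
\end{proof}

\begin{lemma}\label{lem:nine}
For $n=9$ the triples in Case (c) are those of Theorem~\ref{thm:An}(iii).
\end{lemma}

\begin{proof}
Here $K=M=L_2(8){:}3$. The Schur multiplier of $L_2(8)$ is trivial \cite{ATLAS}, so
$H'\cong L_2(8)$, the quotient $H/H'$ is cyclic of order six, and
$H\cong2\times K$. Thus $H$ has three linear spin characters: one of order two, and
a complex conjugate pair of order six.

The group $L_2(8)$ is sharply $3$-transitive on the projective line. Hence the
pointwise stabilizer in $K$ of three points is conjugate to the group of field
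automorphisms. Its two non-trivial elements lie outside $L_2(8)$ and have cycle
type $(3,3,1,1,1)$. These $\binom93=84$ pairs of mutually inverse elements are all
the non-trivial elements of $K$ moving at most six points. Each such element
equals $c^{-1}d$ for exactly two pairs $(c,d)$ of $3$-cycles, and then $c$ and $d$
are disjoint, so that $\tilde c^{-1}\tilde d$ has order three.

If $\varphi$ has order two, then $\varphi(\tilde c^{-1}\tilde d)=1$ whenever
$d\in cK$. So \eqref{eq:sum} fails, and $\varphi\up G$ is reducible.

Let $\varphi$ have order six, let $\psi=\varphi\up G$, and let $\omega$ be a
primitive cube root of unity. There are $168$ three-cycles, and
$X^2=\sum_{c,d}\tilde c^{-1}\tilde d$ is central. Therefore
\[
 \psi(X^2)=120\sum_{c^{-1}d\in K}\varphi(\tilde c^{-1}\tilde d)
 =120\,\bigl(168+2\cdot84\,(\omega+\bar\omega)\bigr)=0 .
\]
On each irreducible constituent $\xi$ of $\psi$, the element $X$ acts as the real
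scalar $168\,\xi(\tilde c)/\xi(1)$. So all these scalars vanish. Thus $\xi$ vanishes
on $\tilde c$ and $\tilde c^{-1}$, and $3$ divides $\xi(1)$. The degrees $96$, $240$
and $336$ of the table belong to the even partitions $(4,3,2)$, $(6,2,1)$ and
$(5,3,1)$, so $\xi(1)\in\{48,120,168\}$. Since $\psi(1)=120$ is not a multiple of
$48$, the character $\psi$ is irreducible, with label $(6,2,1)$.

By (S3) the two characters with this label differ by a non-real function. Being
the only spin characters of degree $120$, they are therefore interchanged by
complex conjugation. Hence they are $\varphi\up G$ and $\bar\varphi\up G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:An}]
Combine Lemma~\ref{lem:list}, Corollary~\ref{cor:point}, and
Lemmas~\ref{lem:borel} and~\ref{lem:nine}.
\end{proof}

\section{The Symmetric Groups}\label{sec:symm}

\begin{proof}[Proof of Theorem~\ref{thm:Sn}]
Let $G=\tS_n$. We go through the cases of Lemma~\ref{lem:list}.

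In Case (a) we obtain every $\chi=\spin\lambda$ with $\lambda$ even, and $\varphi$ is
either constituent of $\chi\down{\tA_n}$. The triple fails to be minimal exactly
when one of these constituents is imprimitive. The only even labels of characters
$\chi$ in Theorem~\ref{thm:An} are $(4,2)$ and $(6,2,1)$, which gives (i). Case (b)
gives (ii) by Corollary~\ref{cor:point}. It remains to treat Case (c).

Let $n=9$. Then $G_M\le\tA_9$ has index $240=\chi(1)$ in $G$. So $H=G_M$, the
character $\varphi$ is linear, and the triple is minimal. Moreover, $\varphi\up G$ is
$\spin{6,2,1}$ exactly when $\varphi\up{\tA_9}$ is irreducible. Lemma~\ref{lem:nine}
now gives (iv).

Let $n=5$. Then $G_M$ has index $6=\chi(1)$, so again $H=G_M$, the character
$\varphi$ is linear, and the triple is minimal. By (L2) a $4$-cycle lifts to an
element of order eight. Thus $H=5{:}8$, and its linear spin characters are those of
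order eight. For each of them, $\varphi\up G$ restricts to $\tA_5$ as
$(\varphi\down{H\cap\tA_5})\up{\tA_5}$, which is irreducible by
Lemma~\ref{lem:borel}. Multiplying $\varphi$ by $\sgn$ replaces $\varphi\up G$ by its
associate. This gives (v).

Let $n=6$. Then $G_M$ has index $10$, and $\chi=\spin{4,2}$ has degree $20$. By
Lemma~\ref{lem:borel} the four linear spin characters of $G_M\cap\tA_6=3^2{:}8$
induce to $\chi$, which yields the minimal triples in (iii). In particular $G_M$
itself is not minimal. So any further minimal triple has $|G_M:H|=2$,
$H\not\le\tA_6$, and $\varphi$ linear. Take the blocks of $M$ to be $\{1,2,3\}$ and
$\{4,5,6\}$. Then $\theta(H)$ contains $v=(1\,2)(4\,5)\in M'$, and it contains
$r=(1\,2)$ or $r=(1\,4)(2\,5)(3\,6)$. In both cases the lifts of $r$ and $v$ have
commutator $z$. For $r=(1\,2)$ this is (L1). For the other choice, lifts of
$(1\,4)(2\,5)$ and $v$ generate a quaternion group by (L2), while lifts of $(3\,6)$
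and $v$ commute by (L1). Hence $z\in H'$, and $H$ has no linear spin character.
\end{proof}

The two theorems also tell us which spin characters are monomial.

\begin{corollary}
A spin character of $G$ is monomial if and only if its label is $(4,1)$, $(4,2)$ or
$(6,2,1)$, or $G=\tS_4$ and its label is $(3,1)$.
\end{corollary}

\begin{proof}
For $k\ge4$ we have $z\in\tA_k'$ by (L2), so neither $\tA_k$ nor $\tS_k$ has a linear
spin character. Hence the monomial spin characters are those occurring in a triple
with $\varphi$ linear, and every such triple is minimal. In the two theorems
$\varphi$ is linear precisely in the entries for $n=5,6,9$, and in
Theorem~\ref{thm:Sn}(ii) with $m=2$.
\end{proof}

\end{document}
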